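# The exact breaking time for the μ-Hunter–Saxton equation, and McKean's dichotomy for the μ-family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifespan of every $C^1$ solution of the periodic μ-Hunter–Saxton equation. It is the first time at which one of a family of linear integral operators, built from the initial datum by quadratures, stops being positive definite. The same operators give a formula for the solution. We also treat the family $m_t+um_x+\lambda u_xm=0$, $m=\mu(u)-u_{xx}$, for every $\lambda>1$. We prove that a $C^1$ solution is global if and only if the distribution $m_0$ has one sign, and we give an explicit lifespan bound with the optimal constant. This dichotomy was known for $\lambda\in\{2,3\}$ and $C^2$ data.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mu(f)=\int_{\mathbb T}f$. We consider

$$m_t+um_x+\lambda u_xm=0,\qquad m=\mu(u)-u_{xx}.\tag{1}$$

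For $\lambda=2$ this is the μHS (or μCH) equation of Khesin, Lenells and Misiołek [KLM]. For $\lambda=3$ it is the μDP equation of [LMT].

Let $\partial^{-1}f$ be the mean-zero primitive of $f-\mu(f)$. Equation (1) is obtained by applying the invertible operator $\mu-\partial_x^2$ to

$$u_t+uu_x=\partial^{-1}\Big(\lambda\mu(u)u+\tfrac{3-\lambda}{2}u_x^2\Big).\tag{2}$$

Every $u_0\in C^1(\mathbb T)$ generates a unique maximal solution $u\in C^1([0,T^*)\times\mathbb T)$ of (2); see Section 2. The mean $\sigma=\mu(u)$ is conserved. The initial momentum $m_0=\sigma-u_0''$ is in general only a distribution. We write $\eta(t,\theta)$ for the flow of $u$, so that $\eta_t=u(t,\eta)$ and $\eta(0,\theta)=\theta$.

By [KLM, Theorem 5.1], μHS is locally well posed in $H^s$ for $s>3/2$, and solutions persist while their $C^1$ norm is bounded. For such data $T^*$ is therefore also the $H^s$ lifespan.

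### Previous results

For μHS, [KLM, Theorem 5.5 and Proposition 5.6] gives global existence when $u_0\in H^s$, $s>5/2$, and $m_0$ has one sign. It gives breakdown for nonconstant smooth data with $4|\sigma|\le\|u_0'\|_{L^2}$. The authors suggest that a complete characterization should hold, along the lines of McKean's theorem [M1] for the Camassa–Holm equation. Further sufficient conditions for breakdown are in [FLQ, GLZ]. The case $\sigma=0$ of (1) can be solved explicitly [SS].

The strongest result we know is due to Preston [P, Theorem 1]: *if $\lambda\in\{2,3\}$ and $u_0\in C^2$, then $T^*=\infty$ if and only if $m_0$ does not change sign.* He leaves other values of $\lambda$ open, because his method needs a bound on $\int u_x^2$ that is not available for them [P, Section 2].

Momentum criteria have recently been proved for the Camassa–Holm equation with dispersion [LLY] and for the Degasperis–Procesi equation [LYY]. Both assume $u_0\in H^s$ with $s>5/2$, so that $m_0$ is continuous. The low-regularity dichotomy for Degasperis–Procesi is raised as a problem in [LYY]. These criteria decide whether a solution breaks, but not when.

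### New results

Our first theorem gives the breaking time of μHS exactly. For $u_0\in C^1(\mathbb T)$, define continuous functions on $\mathbb T$ by $a_0=1$, $a_1=u_0'$ and

$$a_{n+1}=\sigma\,\partial^{-1}\Big(\sum_{i=0}^{n}a_ia_{n-i}\Big)-\frac12\,\mu\Big(\sum_{i=1}^{n}a_ia_{n+1-i}\Big),\qquad n\ge1.\tag{3}$$

For example, $a_2=2\sigma(u_0-\sigma)-\frac12\mu(u_0'^2)$. Put

$$h(\tau,x)=\sum_{n\ge0}a_{n+1}(x)\frac{\tau^n}{n!}.$$

This series is entire in $\tau$ by Lemma 4. On the real space $L^2(0,T)$ define the compact self-adjoint operators

$$(K_{x,T}f)(\tau)=\frac12\int_0^T h(|\tau-\tau'|,x)\,f(\tau')\,d\tau',$$

and set

$$\Lambda(T)=\min_{x\in\mathbb T}\ \inf_{\|f\|_{L^2(0,T)}=1}\big\langle (I+K_{x,T})f,f\big\rangle .$$

**Theorem A.** *Let $\lambda=2$ and $u_0\in C^1(\mathbb T)$. Then, for $0<T<\infty$,*

$$\Lambda(T)>0\ \text{ if }T<T^*,\qquad \Lambda(T)=0\ \text{ if }T=T^*,\qquad \Lambda(T)<0\ \text{ if }T>T^*.$$

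*In particular, with $\inf\emptyset=\infty$,*

$$T^*=\inf\{T>0:\ -1\text{ is an eigenvalue of }K_{x,T}\text{ for some }x\in\mathbb T\}.$$

*Moreover, for $0<t<T^*$ and every $\theta$,*

$$\frac1{\eta_\theta(t,\theta)}=\frac{\partial}{\partial t}\big\langle (I+K_{\theta,t})^{-1}1,\,1\big\rangle_{L^2(0,t)}.\tag{4}$$

Formula (4) determines the solution. It gives $\eta$ up to a function of $t$, which is fixed by $\mu(\eta_t\eta_\theta)=\sigma$ and $\eta(0,0)=0$. Then $u=\eta_t\circ\eta^{-1}$. Theorem A also identifies the maximal domain of the Riemannian exponential map of [KLM, Corollary 5.3]: it is $\{u_0\in H^s:\Lambda(1)>0\}$.

The second theorem does not use integrability. The symmetry $u(t,x)\mapsto-u(t,-x)$ lets us assume $\sigma\ge0$. Let $V(\theta)=\sigma\theta-u_0'(\theta)$, a continuous primitive of $m_0$ on $\mathbb R$. Define

$$D(\theta)=\max_{\theta-1\le y\le\theta}\big(V(y)-V(\theta)\big),\qquad L(\theta)=\sup\{\ell\ge0:\ V\le V(\theta)\text{ on }[\theta,\theta+\ell]\}.$$

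Thus $D(\theta)$ is the largest net negative momentum on an interval ending at $\theta$. The function $D$ is continuous, periodic and nonnegative. It vanishes identically if and only if $m_0\ge0$.

**Theorem B.** *Let $\lambda>1$, $\kappa=\lambda-1$ and $u_0\in C^1(\mathbb T)$.*

*(a) $T^*=\infty$ if and only if $m_0\ge0$ or $m_0\le0$ as a distribution. If $T^*<\infty$, then $\liminf_{t\uparrow T^*}\min_xu_x=-\infty$.*

*(b) If $\sigma\ge0$ and $D\not\equiv0$, then*

$$T^*\le\frac2\kappa\Big(\int_0^1D^{1/\kappa}\,d\theta\Big)^{-\kappa}.\tag{5}$$

*If moreover $\sigma>0$, then also*

$$T^*\le2\Big(\kappa\,\sigma^\kappa\sup_\theta D(\theta)L(\theta)^\kappa\Big)^{-1/\lambda}.\tag{6}$$

*(c) For each $\lambda>1$ the constant $2/\kappa$ in (5) is optimal, even among smooth data with $\sigma>0$.*

Part (a) settles the case left open in [P] for all $\lambda>1$. It is also new for μHS itself, since it covers the whole well-posedness range $s>3/2$. In that range a sign-changing $m_0$ need not have a sign on any interval.

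The threshold $\lambda>1$ is sharp. For $0<\lambda\le1$, smooth solutions conserve $\|m\|_{L^{1/\lambda}}$. This bounds $\|u_x\|_\infty$, so they are all global.

For μHS the bounds read

$$T^*\le\frac{2}{\int_0^1D},\qquad T^*\le\frac2{\sqrt{\sigma\sup DL}}.$$

We do not claim that the constant in (6) is optimal.

### Sources of the methods

Equation (9) below is the Lagrangian form of momentum transport used in [P]. For $\lambda=2$ it is of sinh-Gordon type; compare [DP]. Identity (7) extends to (1) an identity proved for Camassa–Holm by Liu, Luo and Yin [LLY, (2.33)].

The idea of Theorem A is to read the time half of the Lax pair, along one characteristic, as a Dirac system. Up to normalization, $h$ is then an accelerant in the sense of Krein [K], and equation (14) is an analogue of Simon's $A$-equation [Si]. Weyl functions were used for the sine-Gordon Goursat problem by Sakhnovich; see [Sa]. Determinant formulas for Camassa–Holm on the line are due to McKean [M2]. The proofs below do not rely on these works.

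## 2. Local theory

We use the standard Lagrangian method, as in [KLM, P]. Throughout,

$$\rho=\eta_\theta,\qquad U=u\circ\eta,\qquad q=u_x\circ\eta=\rho_t/\rho .$$

Note that $\mu(\rho)=1$.

**Lemma 1.** *Let $\lambda\in\mathbb R$ and $u_0\in C^1(\mathbb T)$. Then (2) has a unique maximal $C^1$ solution, and the following hold.*

*(i) If $T^*<\infty$, then $u_x$ is unbounded on $[0,T^*)\times\mathbb T$.*

*(ii) If $u_0^j\to u_0$ in $C^1$ and $T<T^*$, then for large $j$ the solutions $u^j$ exist on $[0,T]$, and $(u^j,\eta^j)\to(u,\eta)$ in $C([0,T];C^1)$.*

*(iii) If $u_0$ is smooth, then $u$ is smooth on $[0,T^*)\times\mathbb T$.*

*Proof.* Given a pair $(\eta,U)$ with $\rho=\eta_\theta>0$, put

$$F=\lambda\mu(U\rho)U+\tfrac{3-\lambda}2\,(U_\theta/\rho)^2,\qquad \Pi(\theta)=\int_0^\theta\big(F-\mu(F\rho)\big)\rho\,d\theta' .$$

Composing (2) with the flow gives

$$\eta_t=U,\qquad U_t=\Pi-\mu(\Pi\rho).$$

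The right side is a smooth vector field on the open set $\{\rho>0\}$ of pairs $(\eta-\mathrm{id},U)\in C^1(\mathbb T)^2$. A $C^1$ solution of (2) gives a continuous curve in this set that satisfies the integral form of the ODE. Conversely, a solution of the ODE gives the $C^1$ solution $u=U\circ\eta^{-1}$ of (2). Existence, uniqueness and (ii) follow from ODE theory in Banach spaces.

Suppose that $T^*<\infty$ and $u_x$ is bounded. Then $q,\rho,1/\rho$ and $U$ are bounded, so the vector field is bounded in $C^1\times C^1$ along the solution. The solution therefore converges, as $t\uparrow T^*$, to a point with $\rho>0$, and it can be continued. This proves (i).

For (iii), observe that for each $\theta$ the pair $(\rho,U_\theta)$ solves

$$\rho_t=U_\theta,\qquad (U_\theta)_t=\big(\lambda\sigma U-\mu(F\rho)\big)\rho+\tfrac{3-\lambda}{2}\,U_\theta^2/\rho .$$

This is a planar ODE with smooth initial data, whose coefficients depend on the parameter $\theta$ only through $U$. If $U$ has $k$ continuous $\theta$-derivatives, then so do $\rho$ and $U_\theta$. Induction gives smoothness in $\theta$. Hence $u$ is smooth in $x$, and (2) gives smoothness in $t$. ∎

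## 3. Two identities and a continuation criterion

From now on $\lambda>1$ and $\kappa=\lambda-1$. For $0<t<T^*$ define functions of $(t,\theta)$ by

$$R=\int_0^t\rho\,dt',\qquad S=\int_0^t\rho^{-\kappa}\,dt',\qquad N=\int_0^tR\,\rho^{-\kappa}\,dt',\qquad p=\frac{2}{\kappa S}.$$

Then $0\le N\le RS$ and $\mu(R)=t$. For $C^1$ data these functions need only be continuous in $\theta$, but two combinations are differentiable.

**Lemma 2.** *Let $u_0\in C^1$, with $\sigma$ of any sign, and let $0<t<T^*$. Then $p+V$ and $\log(\rho S^{2/\kappa})$ are $C^1$ in $\theta$, and*

$$\partial_\theta(p+V)=\frac{2\sigma N}{S^2},\tag{7}$$

$$\partial_\theta\log\big(\rho S^{2/\kappa}\big)=\sigma\Big(R-\frac{2N}{S}\Big).\tag{8}$$

*Proof.* First let $u_0$ be smooth. Equation (1) gives $(m\circ\eta)\rho^\lambda=m_0$. Hence

$$\partial_t\partial_\theta\log\rho=(u_{xx}\circ\eta)\rho=\sigma\rho-m_0\rho^{-\kappa}.\tag{9}$$

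Since $\rho(0,\cdot)=1$, integration gives $\partial_\theta\log\rho=\sigma R-m_0S$. Therefore

$$S_\theta=-\kappa\int_0^t\rho^{-\kappa}(\sigma R-m_0S)\,dt'=-\kappa\sigma N+\frac\kappa2m_0S^2 .$$

Together with $V'=m_0$, these two formulas give (7) and (8).

Integrated over an interval in $\theta$, both identities pass to $C^1$ data by Lemma 1(ii). Their right sides are continuous, so the stated differentiability follows. ∎

**Lemma 3.** *If $T^*<\infty$, then $\max_\theta S(t,\theta)\to\infty$ as $t\uparrow T^*$.*

*Proof.* The function $S$ increases in $t$. If the claim fails, then $S$ and $1/S$ are bounded on $[T^*/2,T^*)\times\mathbb T$. All bounds below are uniform on this set.

Let $\Phi=\log(\rho S^{2/\kappa})$. By (8), $|\Phi_\theta|\le|\sigma|R$, so the oscillation of $\Phi(t,\cdot)$ is at most $|\sigma|T^*$. Since $\rho(t,\cdot)$ takes the value $1$, it follows that $\log\rho$ is bounded. Thus $R,S,N$ and their time derivatives are bounded.

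Now differentiate in $t$ the identity

$$\Phi(t,\theta_2)-\Phi(t,\theta_1)=\sigma\int_{\theta_1}^{\theta_2}(R-2N/S)\,d\theta .$$

We find that $\Phi_t=q+p\rho^{-\kappa}$ has bounded oscillation in $\theta$, and hence so does $q$. Since $u_x(t,\cdot)$ has a zero, $u_x$ is bounded. This contradicts Lemma 1(i). ∎

## 4. Proof of Theorem A

In this section $\lambda=2$, so $S=\int_0^t\rho^{-1}dt'$.

### 4.1 The kernel and its evolution

**Lemma 4.** *Let $M=\max(\|u_0'\|_\infty,2|\sigma|)$. Then $\|a_{n+1}\|_\infty\le M(4M)^n$ for $n\ge0$. Each map $u_0\mapsto a_n$ is continuous from $C^1$ to $C^0$.*

*Proof.* Continuity is clear from (3). The operator $\partial^{-1}$ is periodic convolution with the function $\frac12-x$ on $(0,1)$, so $\|\partial^{-1}f\|_\infty\le\frac14\|f\|_\infty$.

Let $C_n\le4^n$ be the Catalan numbers, so that $C_0=1$ and $C_n=\sum_{i=1}^nC_{i-1}C_{n-i}$. Suppose that $\|a_i\|_\infty\le C_{i-1}M^i$ for $1\le i\le n$, which is true for $n=1$. Then (3) gives

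$$\|a_{n+1}\|_\infty\le\tfrac{|\sigma|}4\cdot3C_{n-1}M^n+\tfrac12C_nM^{n+1}\le C_nM^{n+1}.$$

The bound follows by induction. ∎

Thus $h$ is continuous, and entire in $\tau$. The map $x\mapsto K_{x,T}$ is norm-continuous, so the minimum over $x$ in the definition of $\Lambda$ is attained.

Now apply the construction (3) to $u(t,\cdot)$ at each time, and call the result $a_n(t,x)$. Fix a label $\theta$ and put $A_n(t)=a_n(t,\eta(t,\theta))$. Then $A_0=1$ and $A_1=q$.

**Lemma 5.** *Each $A_n$ is $C^1$ on $[0,T^*)$, and*

$$A_n'=\frac12\sum_{i=0}^{n+1}A_iA_{n+1-i}-A_1A_n.\tag{10}$$

*Proof.* By Lemmas 1 and 4, the time-integrated form of (10) is stable under $C^1$ limits of the data. We may therefore assume that $u$ is smooth and $\sigma\ne0$.

Let $b_n=\sum_{i=0}^na_ia_{n-i}$. We have $\mu(b_1)=0$, and taking the mean in (3) gives $\mu(b_{n+1})=0$ for $n\ge1$. Hence $\partial_xa_{n+1}=\sigma b_n$ for $n\ge1$. Also $\partial_xa_1=\sigma-m$. So the formal series $g=\sum_{n\ge0}a_n\zeta^{-n}$ satisfies

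$$\zeta g_x=\sigma g^2-m.\tag{11}$$

This is the Riccati form of the spectral problem $\psi_{xx}=\sigma\zeta^{-2}m\psi$.

Consider the power series in $\zeta^{-1}$

$$G=g_t+ug_x+u_xg-\tfrac\zeta2(g^2-1),\tag{12}$$

and the operator $\mathcal L\varphi=\zeta\varphi_x-2\sigma g\varphi$. From (11) we compute

$$\begin{aligned}
\mathcal L(g_t)&=-m_t, & \mathcal L(ug_x)&=-um_x+u_x(\sigma g^2-m),\\
\mathcal L(u_xg)&=\zeta u_{xx}g-u_x(\sigma g^2+m), & \mathcal L(g^2-1)&=2u_{xx}g .
\end{aligned}$$

Therefore

$$\mathcal LG=-(m_t+um_x+2u_xm)=0.\tag{13}$$

Taking the mean and using $\sigma\neq0$ gives $\mu(gG)=0$.

Suppose that $G_n\zeta^{-n}$ is the first nonzero term of $G$. The coefficient of $\zeta^{1-n}$ in (13) gives $\partial_xG_n=0$. The coefficient of $\zeta^{-n}$ in $\mu(gG)=0$ gives $\mu(G_n)=0$. So $G_n=0$, a contradiction. Hence $G=0$, and the coefficients of (12) give (10). ∎

Write $(f_1*f_2)(\tau)=\int_0^\tau f_1(\tau-\tau')f_2(\tau')\,d\tau'$, and put

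$$H(t,\tau)=\sum_{n\ge0}A_{n+1}(t)\frac{\tau^n}{n!}.$$

Then $H(0,\tau)=h(\tau,\theta)$ and $H(t,0)=q(t,\theta)$. Equation (10) can be written as

$$A_{n+1}'=A_{n+2}+\frac12\sum_{i=2}^{n+1}A_iA_{n+2-i}-\frac12A_1A_{n+1}.$$

Lemma 4 justifies termwise differentiation of $H$ on compact subsets of $[0,T^*)\times\mathbb R$. Since $\frac{\tau^i}{i!}*\frac{\tau^j}{j!}=\frac{\tau^{i+j+1}}{(i+j+1)!}$, we obtain

$$H_t=H_\tau+\tfrac12H_\tau*H-\tfrac q2H.\tag{14}$$

### 4.2 A factorization along each characteristic

**Lemma 6.** *Let $0<T<T^*$ and $\theta\in\mathbb T$, and put $r(\tau)=\rho(T-\tau,\theta)^{-1/2}$. There is a bounded invertible operator $W$ on $L^2(0,T)$ such that*

$$I+K_{\theta,T}=W^*W,\qquad W^*r=1.$$

*Proof.* We suppress $\theta$. Let $e(t,\cdot)$, $0\le t\le T$, solve the linear ODE in $C[0,T]$

$$e_t=-\tfrac12(H_\tau+H_\tau*e),\qquad e(0,\cdot)=0.$$

Given $f\in C[0,T]$, put $\varphi=f+e*f$ and $v=H*\varphi$. Then

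$$\varphi(0,\cdot)=f,\qquad \varphi_t=-\tfrac12H_\tau*\varphi,\qquad v(t,0)=0,\qquad v_\tau=q\varphi+H_\tau*\varphi .$$

By (14),

$$v_t=H_t*\varphi+H*\varphi_t=H_\tau*\varphi-\tfrac q2v .$$

Consequently

$$\varphi_t=\tfrac q2\varphi-\tfrac12v_\tau,\qquad(\varphi+v)_t=-\tfrac q2(\varphi+v)+\tfrac12v_\tau .$$

Since $\rho_t=q\rho$, we get two local conservation laws:

$$\partial_t\big[\varphi(\varphi+v)\big]=-\tfrac14\partial_\tau(v^2),\qquad \partial_t\big[\rho^{-1/2}\varphi\big]=-\tfrac12\rho^{-1/2}v_\tau .$$

Integrate them over the shrinking interval $0\le\tau\le T-t$. With $w(t)=(\varphi+\frac12v)(t,T-t)$, the result is

$$\frac d{dt}\int_0^{T-t}\varphi(\varphi+v)\,d\tau=-w^2,\qquad \frac d{dt}\int_0^{T-t}\rho^{-1/2}\varphi\,d\tau=-\rho^{-1/2}w .$$

At $t=0$ the first integral equals $\int_0^Tf\,(f+h*f)\,d\tau=\langle(I+K_{\theta,T})f,f\rangle$. Both integrals vanish at $t=T$. Hence

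$$\langle(I+K_{\theta,T})f,f\rangle=\int_0^Tw^2\,dt,\qquad \int_0^Tf\,d\tau=\int_0^T\rho^{-1/2}w\,dt.\tag{15}$$

Now $\varphi+\frac12v=f+k*f$, where $k=e+\frac12(H+H*e)$ is continuous on $[0,T]^2$ and independent of $f$. Define

$$(Wf)(\tau)=w(T-\tau)=f(\tau)+\int_0^\tau k(T-\tau,\tau-\tau')f(\tau')\,d\tau' .$$

This is the identity plus a Volterra operator with continuous kernel, so it is bounded and invertible on $L^2(0,T)$. By density, (15) gives

$$\langle(I+K_{\theta,T})f,f\rangle=\|Wf\|^2,\qquad\langle f,1\rangle=\langle Wf,r\rangle$$

for all $f\in L^2(0,T)$. These are the two claims. ∎

### 4.3 Conclusion

The form $\langle(I+K_{x,T})f,f\rangle$ is unchanged if $f$ is extended by zero to a longer interval, or translated within that interval. In particular $\Lambda$ is nonincreasing.

*The case $T<T^*$.* By Lemma 6, each $I+K_{\theta,T}$ is positive and invertible, so $\Lambda(T)>0$. Moreover

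$$\big\langle(I+K_{\theta,T})^{-1}1,1\big\rangle=\|(W^*)^{-1}1\|^2=\|r\|^2=S(T,\theta).\tag{16}$$

Differentiating in $T$ gives (4).

*The case $T=T^*<\infty$.* Functions that vanish near $T^*$ are dense in $L^2(0,T^*)$, so $\Lambda(T^*)\ge0$. If $\Lambda(T^*)>0$, then (16) gives

$$S(t,\theta)\le t/\Lambda(t)\le T^*/\Lambda(T^*)$$

for all $t<T^*$ and all $\theta$. This contradicts Lemma 3. So $\Lambda(T^*)=0$. Since the operators $K_{x,T^*}$ are compact, there are $x\in\mathbb T$ and $f\ne0$ with $(I+K_{x,T^*})f=0$.

*The case $T>T^*$.* Suppose that $\Lambda(T)\ge0$. Take $x$ and $f$ as above, and extend $f$ by zero. The form of the nonnegative operator $I+K_{x,T}$ vanishes on every translate $f(\cdot-c)$ with $0\le c\le T-T^*$. All these translates therefore lie in its kernel. They are linearly independent, because their supports have distinct left endpoints. This contradicts the compactness of $K_{x,T}$. So $\Lambda(T)<0$. ∎

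**Remark.** By Lemma 4 and Young's inequality, keeping only $a_1,\dots,a_n$ in $h$ changes $\Lambda(T)$ by at most $\frac14\sum_{j>n}(4MT)^j/j!$. So for any $T\ne T^*$, finitely many steps of (3) determine whether $T<T^*$ or $T>T^*$.

## 5. Proof of Theorem B

By symmetry we assume $\sigma\ge0$. If $m_0\le0$, then $m_0=0$, because its total mass is $\sigma$. So $m_0$ has one sign exactly when $D\equiv0$.

### 5.1 Global existence

This is the argument of [KLM], combined with approximation. Let $m_0\ge0$ and $T<T^*$. Mollifying $u_0$ preserves $\sigma$ and the sign of $m_0$. The resulting smooth solutions have $m\ge0$ on $[0,T]$, that is, $u_{xx}\le\sigma$.

Every point lies within distance $1$ of a zero of $u_x$ on each side, so $|u_x|\le\sigma$. By Lemma 1(ii), this bound holds for the original solution on $[0,T^*)$. By Lemma 1(i), $T^*=\infty$.

### 5.2 The bound (5)

Fix $0<t<T^*$. By (7), $p+V$ is nondecreasing in $\theta$. For $y\le\theta$ this gives

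$$p(t,\theta)\ge p(t,y)+V(y)-V(\theta)>V(y)-V(\theta).$$

Thus $p\ge D$, that is, $DS\le2/\kappa$. By Hölder's inequality,

$$t=\int_0^t\rho^{\kappa/\lambda}(\rho^{-\kappa})^{1/\lambda}\,dt'\le R^{\kappa/\lambda}S^{1/\lambda}.$$

Hence

$$t^\lambda D(\theta)\le\frac2\kappa\,R(t,\theta)^\kappa.\tag{17}$$

Raise (17) to the power $1/\kappa$ and integrate in $\theta$. Since $\mu(R)=t$ and $\lambda/\kappa-1=1/\kappa$, we get

$$t^{1/\kappa}\int_0^1D^{1/\kappa}\,d\theta\le(2/\kappa)^{1/\kappa}.$$

This proves (5). In particular $T^*<\infty$ whenever $D\not\equiv0$.

If $T^*<\infty$ and $u_x$ were bounded below, then $1/\rho$ and $S$ would be bounded, contrary to Lemma 3. This completes (a).

### 5.3 The bound (6)

Let $\sigma>0$, and fix $\theta$ with $L=L(\theta)>0$. We have $L<1$ because $V(\theta+1)>V(\theta)$. For $y\in[\theta,\theta+L]$ and $0<t<T^*$, put

$$\tilde p(t,y)=p(t,y)+V(y)-V(\theta),\qquad \tilde\rho=\rho\,(\tilde p/p)^{2/\kappa},\qquad \tilde R=\int_0^t\tilde\rho\,dt' .$$

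By (7) and the definition of $L$,

$$0<p(t,\theta)\le\tilde p(t,y)\le p(t,y).$$

So $0<\tilde R\le R$, with equality at $y=\theta$.

Since $\tilde\rho=\rho S^{2/\kappa}(\kappa\tilde p/2)^{2/\kappa}$, Lemma 2 shows that $\tilde\rho$ is $C^1$ in $y$, and

$$\partial_y\log\tilde\rho=\sigma R+\frac{2\sigma N}{S}\Big(\frac p{\tilde p}-1\Big)\ge\sigma R\ge\sigma\tilde R .$$

Both $\tilde\rho$ and $\tilde\rho_y$ extend continuously to $t=0$, because $\tilde p/p=1+\frac\kappa2S\,(V(y)-V(\theta))$ and $0\le N/S\le R$. We may therefore multiply by $\tilde\rho=\tilde R_t$ and integrate in time. This gives

$$\tilde R_y\ge\frac\sigma2\tilde R^2,\qquad\text{that is,}\qquad \partial_y(1/\tilde R)\le-\frac\sigma2 .$$

Since $1/\tilde R$ is positive at $y=\theta+L$, we conclude that

$$R(t,\theta)=\tilde R(t,\theta)\le\frac2{\sigma L(\theta)} .$$

Inserting this into (17) gives $t^\lambda\kappa\sigma^\kappa D(\theta)L(\theta)^\kappa\le2^\lambda$ for every $\theta$.

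Finally, $\sup DL^\kappa>0$ when $D\not\equiv0$. To see this, choose $y_1<y_2<y_1+1$ with $V(y_1)>V(y_2)$. At the last point of $[y_1,y_2]$ where $V=\frac12(V(y_1)+V(y_2))$, both $D$ and $L$ are positive. This proves (6).

### 5.4 Optimality of the constant

Let $\sigma=0$, the explicitly solvable case of [SS], and let $u_0$ be nonconstant. Then $D=u_0'-\min u_0'$ and $T^*<\infty$.

By (7), $p(t,\theta)=p_0(t)+D(\theta)$, where $p_0=\min_\theta p$. By (8) and $\mu(\rho)=1$, we have $\rho=p^{2/\kappa}/\mu(p^{2/\kappa})$. Therefore

$$p_0'=p_t=-\frac\kappa2\,p^2\rho^{-\kappa}=-\frac\kappa2\,\mu\big((p_0+D)^{2/\kappa}\big)^\kappa\ge-\frac\kappa2\big(p_0+\|D\|_\infty\big)^2 .$$

We have $p_0\to\infty$ as $t\downarrow0$. By Lemma 3, $p_0\to0$ as $t\uparrow T^*$. Integration gives

$$T^*\ge\frac{2}{\kappa\|D\|_\infty}.$$

Every smooth periodic $D$ with $\min D=0$ occurs, for $u_0=\partial^{-1}D$. The ratio $\mu(D^{1/\kappa})^\kappa/\|D\|_\infty$ can be made arbitrarily close to $1$. Hence the constant $2/\kappa$ in (5) cannot be lowered.

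Now add a small positive constant to $u_0$. The lifespan is lower semicontinuous by Lemma 1(ii), and $D$ depends continuously on $u_0\in C^1$. So the constant is also optimal among smooth data with $\sigma>0$. ∎

### 5.5 An example

Take $\lambda=2$ and $u_0=\sigma+\cos2\pi x$ with $\sigma>0$. In [KLM] this solution is shown to break for $\sigma\le\pi\sqrt2/4$ and to be global for $\sigma\ge4\pi^2$. By [P] it breaks for all $\sigma<4\pi^2$. We can bound its lifespan on this whole range.

Put $\delta=4\pi^2-\sigma>0$ and $y_0=(\delta/(8\pi^4))^{1/2}$. Since $m_0(\frac12+y)\le-\delta+8\pi^4y^2$, we have $D(\frac12)\ge\frac23\delta y_0$ and $L(\frac12)\ge\sqrt3\,y_0$. Then (6) gives

$$T^*\le\frac{4\cdot3^{1/4}\,\pi^2}{\sqrt\sigma\,(4\pi^2-\sigma)}\qquad(0<\sigma<4\pi^2).$$
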